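\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\inte}{int}
\newcommand{\FTCco}{FTC\textsubscript{co}}
\newcommand{\GFTCco}{GFTC\textsubscript{co}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
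\title[Slow growth implies GFTC]{When Slow Growth of Overlaps implies the Generalized Finite Type Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an iterated function system of similarities on $\R$ whose self-similar set is an interval is of generalized finite type as soon as the average number of distinct overlapping maps at scale $\alpha$ is $o(|\log\alpha|)$ along some sequence of scales.
This hypothesis replaces the weak separation condition in a theorem of Hare, Hare and Rutar, and the rate is optimal.
Apart from countably many systems, defined over the fields of Pisot and Salem numbers, even the asymptotically weak separation condition suffices.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cS=\{S_i\}_{i=1}^k$ be an iterated function system (IFS) of similarities on $\R$, with self-similar set $K$.
When the pieces $S_i(K)$ overlap, the study of $K$ and its self-similar measures often rests on a bound for the number of distinct compositions of the $S_i$ that occur at one place and one scale.
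The weak separation condition (WSC) of Lau and Ngai \cite{LN} asks that this number be bounded.
The finite type condition (FTC) \cite{NW} and the generalized finite type condition (GFTC) \cite{LN2} ask for more: overlapping compositions should occur in only finitely many relative positions.
A subscript `co' indicates that overlaps are tested on the interior of the convex hull of $K$.

Hare, Hare and Rutar \cite{HHR} proved that the WSC implies the \GFTCco{} whenever $K$ is an interval, extending a theorem of Feng \cite{F16} for equal, positive contraction factors.
Later work has examined the hypothesis on $K$.
Hare \cite{Ha} showed that the convex conclusion can fail for Cantor sets in $\R$, and Hare and Prandi \cite{HP} treated cubes in $\R^d$.
Here we examine the other hypothesis, and ask how much separation is really needed.

Let $N(\alpha)$ be the largest number of distinct compositions of scale $\alpha$ found near a single point.
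Let $M(\alpha)$ be $\alpha$ times the total number of distinct compositions of that scale.
Thus $N$ measures the maximal overlap, $M$ measures the average overlap, and $M\leq N$.
Feng's asymptotically weak separation condition (AWSC) \cite{F07,F12} is the requirement that $N(\alpha)=\alpha^{-o(1)}$, so that
\begin{equation}\label{e:chain}
    GFTC_{co}\subseteq GFTC\subseteq WSC\subsetneq AWSC.
\end{equation}
The last inclusion is strict even when $K$ is an interval, as the systems $\{x/\beta,\,x/\beta+1-1/\beta\}$ with $\beta\in(1,2)$ a Salem number show.

Our main result, Theorem~\ref{t:main}, shows that if $K$ has non-empty interior and the WSC fails, then the overlaps must grow at a definite rate, on average and at every scale.
It follows (Corollary~\ref{c:equiv}) that when $K=[0,1]$,
\begin{equation}\label{e:gap}
    \liminf_{\alpha\to0}\frac{M(\alpha)}{|\log\alpha|}=0\quad\Longrightarrow\quad GFTC_{co}.
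\end{equation}
This weakens the hypothesis of \cite{HHR} in three ways.
The overlap may be unbounded, only its average is restricted, and the restriction is imposed only along a sequence of scales.
The rate cannot be improved, since $\{x/2,\,(x+1)/2,\,x/3\}$ fails the WSC and has $M(\alpha)\asymp N(\alpha)\asymp|\log\alpha|$.
We also find the optimal rate for each value of the multiplicative rank $q$ of the contraction factors: it is $|\log\alpha|^{2}$ for $q=1$ and $|\log\alpha|^{q-1}$ for $q\geq2$.

For most systems the gap is much wider.
Theorem~\ref{t:main} shows that failure of the WSC forces $M(\alpha)$ to grow like a power of $1/\alpha$, unless all the coefficients lie in the field generated by a Pisot or Salem number built from the contraction factors.
Hence, with countably many exceptions, the four classes in \eqref{e:chain} coincide among systems with $K=[0,1]$.
For commensurate contraction factors the only exceptions come from Salem numbers $\beta$, and they satisfy $M(\alpha)\asymp N(\alpha)\asymp|\log\alpha|^{\deg\beta-2}$.

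The closest earlier results that we know concern special systems.
When $\sum|r_i|=1$, where the $r_i$ are the contraction factors, $M$ is automatically bounded, and Schief \cite{Sc} proved that positive measure implies the open set condition.
For a single contraction factor $1/\beta$ and consecutive integer digits, Sidorov and Solomyak \cite{SS} used conjugates of $\beta$ to count distinct compositions.
In that setting Akiyama and Komornik \cite{AK} chose digits so as to make a conjugate sum large, and together with \cite{F16} this shows that such an overlapping system has the WSC only when $\beta$ is Pisot.
Their construction is used in \cite[Lemma 3.2]{Pre} to produce overlapping intervals with no common descendant.
We allow arbitrary real contraction factors and translations, so the arithmetic has to be derived from the geometry.

To do so we tile $K$, up to a null set, by countably many of its own pieces (Section~\ref{S:tilings}).
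Each tiling defines a random walk on words.
If the WSC fails, a rigidity statement (Proposition~\ref{p:rigid}) shows that different tilings must behave differently.
We can then either combine two tilings into a large free semigroup (Proposition~\ref{p:exp}), or switch between tilings to steer the walk to many different targets (Proposition~\ref{p:lower}).
The rigidity argument iterates maps close to the identity, an idea used for self-affine graphs by Chand and Tetenov \cite{CT}.
The steering estimate is a drift argument of the kind found in \cite{Haj}.
These steps lead to the WSC, and the final passage to the \GFTCco{} is the theorem of \cite{HHR}.

We do not settle the question of Lau and Ngai \cite{LN2} of whether the WSC implies the GFTC for Cantor sets in $\R$.
Example~\ref{ex:plane} shows that the analogue of \eqref{e:gap} is false for the unit square.

\section{Overlap structure of self-similar sets}

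\subsection{Iterated function systems and separation conditions}

Throughout,
\begin{equation*}
    S_i(x)=r_ix+d_i,\qquad 0<|r_i|<1,\qquad i\in\Sigma=\{1,\ldots,k\},
\end{equation*}
and $K$ is the non-empty compact set with $K=\bigcup_iS_i(K)$.
We suppose that $K$ has more than one point, and choose coordinates in which its convex hull is $[0,1]$.
Put $r_{\min}=\min|r_i|$ and let $m$ be Lebesgue measure.

Let $\Sigma^*$ be the set of finite words, including the empty word.
For a word $\sigma=(\sigma_1,\ldots,\sigma_n)$, write $|\sigma|=n$, $S_\sigma=S_{\sigma_1}\circ\cdots\circ S_{\sigma_n}$, $r_\sigma=r_{\sigma_1}\cdots r_{\sigma_n}$ and $K_\sigma=S_\sigma(K)$.
Let $\sigma^-$ be $\sigma$ without its last letter.
Note that $|\sigma|\leq C\log(1/|r_\sigma|)$.

\begin{notation}
    For $0<\alpha\leq1$ let
    \begin{gather*}
        \Lambda_\alpha=\{\sigma\in\Sigma^*:|r_\sigma|<\alpha\leq|r_{\sigma^-}|\},\qquad \cT_\alpha=\{S_\sigma:\sigma\in\Lambda_\alpha\},\\
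        M(\alpha)=\alpha\,\#\cT_\alpha,\qquad N(\alpha)=\sup_{x\in\R}\#\{f\in\cT_\alpha:f(K)\cap[x-\alpha,x+\alpha]\neq\emptyset\}.
    \end{gather*}
    Let $F=\Q(r_1,\ldots,r_k,d_1,\ldots,d_k)$.
    Let $\Gamma$ be the multiplicative group generated by $|r_1|,\ldots,|r_k|$, and let $q$ be its rank.
\end{notation}

The elements of $\cT_\alpha$ are maps, so words that define the same map are counted once.
Since $[0,1]$ is covered by at most $1/\alpha$ intervals of radius $\alpha$, we have $M\leq N$.
The symbols $\lesssim$ and $\asymp$ compare functions of $\alpha\in(0,1/2]$ up to positive constants independent of $\alpha$.

The contraction factors are commensurate precisely when $q=1$.
Fix an isomorphism $\Gamma\cong\Z^q$ and let $\ell(\sigma)\in\Z^q$ correspond to $|r_\sigma|$.
Let $\chi$ be the linear functional on $\R^q$ with $\chi(\ell(\sigma))=\log(1/|r_\sigma|)$.

\begin{definition}
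    (i) The IFS satisfies the \textbf{weak separation condition} if $N$ is bounded.
    It satisfies the \textbf{asymptotically weak separation condition} if $\log N(\alpha)/|\log\alpha|\to0$ as $\alpha\to0$.

    (ii) It satisfies the \textbf{generalized finite type condition} if
    \begin{equation*}
        \bigcup_{\alpha}\{f^{-1}\circ g:f,g\in\cT_\alpha,\ f(\Omega)\cap g(\Omega)\neq\emptyset\}
    \end{equation*}
    is finite for some non-empty bounded open set $\Omega$ with $\bigcup_iS_i(\Omega)\subseteq\Omega$.
    We write \GFTCco{} if one can take $\Omega=(0,1)$, and \FTCco{} if in addition $q=1$.

    (iii) It has \textbf{fast growth} if $M(\alpha)\gtrsim\alpha^{-\epsilon}$ for some $\epsilon>0$.
\end{definition}

The form of the WSC given here is equivalent to the usual ones by \cite[Thm. 1]{Ze}, and the form of the GFTC is that of \cite{DLN,HHR}.
We will use the following two results.

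\begin{theorem}[{Zerner \cite[Thm. 1]{Ze}}]\label{t:zerner}
    The WSC holds if and only if the identity is an isolated point of $\{S_\sigma^{-1}\circ S_\tau:\sigma,\tau\in\Sigma^*\}$.
\end{theorem}

\begin{theorem}[{Hare, Hare and Rutar \cite[Cor. 4.6]{HHR}}]\label{t:hhr}
    If $K=[0,1]$, then the WSC is equivalent to the \GFTCco{}.
\end{theorem}

An algebraic integer $\beta>1$ is a Pisot number if its other conjugates lie in the open unit disc.
It is a Salem number if they lie in the closed unit disc, with at least one on the circle.
A Salem number is a unit of even degree at least $4$, and its conjugates are $\beta$, $1/\beta$ and $\deg\beta-2$ numbers of modulus one.

\subsection{Counting maps}

We first record two simple ways to bound $M$ from below.

\begin{lemma}\label{l:count}
    (i) For each $c>0$, the number of distinct maps $S_\sigma$ with $c\alpha\leq|r_\sigma|<\alpha$ is $\lesssim M(\alpha)/\alpha$.

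    (ii) Let $W$ be a finite set of non-empty words with $\sum_{\omega\in W}|r_\omega|>1$.
    Suppose that $S_{\omega_1\cdots\omega_n}\neq S_{\omega'_1\cdots\omega'_{n'}}$ whenever all $\omega_j,\omega_j'\in W$ and $\omega_1\neq\omega_1'$.
    Then $\cS$ has fast growth.
\end{lemma}

\begin{proof}
    (i) Each such word is $\tau\omega$ with $\tau\in\Lambda_\alpha$ and $|r_\omega|>c$, and there are finitely many possible $\omega$.

    (ii) Take $t>1$ with $\sum_{\omega\in W}|r_\omega|^t=1$.
    Stop every infinite sequence of elements of $W$ when the modulus of its contraction factor first drops below $\alpha$.
    The $t$-th powers of the resulting moduli sum to $1$, so there are at least $\alpha^{-t}$ stopped sequences.
    None is a prefix of another, so after cancelling common prefixes the hypothesis shows that they define distinct maps.
    By (i), $M(\alpha)\gtrsim\alpha^{1-t}$.
\end{proof}

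Upper bounds come from the classical argument of Garsia \cite{Ga}; see also \cite{F07}.

\begin{lemma}\label{l:upper}
    Suppose $F$ is a number field and every $1/r_i$ is an algebraic integer.
    Suppose each embedding $\iota:F\to\C$ other than the inclusion has either $|\iota(r_i)|>1$ for all $i$, or $|\iota(r_i)|=1$ for all $i$.
    If there are $2\nu$ embeddings of the second kind, then $N(\alpha)\lesssim|\log\alpha|^{q-1+2\nu}$.
\end{lemma}

\begin{proof}
    Let $\sigma\in\Lambda_\alpha$ have length $n$, so that $n\lesssim|\log\alpha|$.
    The lattice point $\ell(\sigma)$ has norm $\lesssim|\log\alpha|$ and satisfies $\chi(\ell(\sigma))=|\log\alpha|+O(1)$.
    Hence $r_\sigma$ takes $\lesssim|\log\alpha|^{q-1}$ values.

    Fix one such value and a point $x$.
    The map $S_\sigma$ is then determined by
    \begin{equation*}
        t=\frac{S_\sigma(0)}{r_\sigma}=\sum_{j=1}^n\frac{d_{\sigma_j}}{r_{\sigma_j}\cdots r_{\sigma_n}}.
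    \end{equation*}
    This number lies in a fixed fractional ideal of $F$, which is a lattice under the Minkowski embedding.
    If $K_\sigma$ meets $[x-\alpha,x+\alpha]$, then $|t-x/r_\sigma|\leq2/r_{\min}$.
    Moreover, $|\iota(t)|\lesssim1$ for embeddings of the first kind and $|\iota(t)|\lesssim|\log\alpha|$ for those of the second.
    The region so described is covered by $\lesssim|\log\alpha|^{2\nu}$ unit cubes, each containing a bounded number of lattice points.
\end{proof}

\begin{example}\label{ex:sharp}
    (i) For $q\geq2$, take the maps $x/2$ and $(x+1)/2$, together with $x/p$ for the first $q-1$ odd primes $p$.
    Here $K=[0,1]$ and $N(\alpha)\lesssim|\log\alpha|^{q-1}$.
    The WSC fails, since the maps $x\mapsto2^a3^{-b}x$ accumulate at the identity.

    (ii) For a Salem number $\beta\in(1,2)$, take $\{x/\beta,\,x/\beta+1-1/\beta\}$.
    Here $K=[0,1]$, $q=1$ and $N(\alpha)\lesssim|\log\alpha|^{\deg\beta-2}$.
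    Feng \cite{F16} proved that for $\beta\in(1,2)$ this IFS has the WSC only if $\beta$ is Pisot, so the WSC fails.
    The exponent is $2$ when $\beta\approx1.722$ is the largest root of $x^4-x^3-x^2-x+1$.
\end{example}

\subsection{Tilings}\label{S:tilings}

From now on we assume that $U=\inte K$ is non-empty.
Observe that $S_i(U)\subseteq U$, and that every open interval in $U$ contains some $S_\sigma([0,1])$.

\begin{definition}
    A \textbf{tiling} of a set $E\subseteq K$ is a set of words $\cP$ such that $\sum_{\sigma\in\cP}1_{K_\sigma}=1_E$ almost everywhere, and $\sum_{\sigma\in\cP}|r_\sigma|^s<\infty$ for some $s<1$.
\end{definition}

If $\cP$ tiles $K$, then $(|r_\sigma|)_{\sigma\in\cP}$ is a probability vector.
The empty word alone forms the \textbf{trivial} tiling of $K$, and every other tiling of $K$ consists of non-empty words.
If $\cP$ tiles $E$, then $\omega\cP$ tiles $S_\omega(E)$.
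If also $\cQ$ tiles $K$, then the set of concatenations $\cP\cQ$ tiles $E$.
Different words in one tiling define different maps.

\begin{lemma}\label{l:tiling}
    (i) For each $s<1$ close enough to $1$ there is a constant $C$ such that every interval $J\subseteq K$ has a tiling with $\sum|r_\sigma|^s\leq Cm(J)^s$.

    (ii) For every interval $J$ and word $\omega$, the sets $K\setminus J$ and $K\setminus K_\omega$ have tilings.
    In particular, every word belongs to a tiling of $K$.
\end{lemma}

\begin{proof}
    Fix an open interval $I\subseteq U$.
    Any $x\in K$ lies in $K_\sigma$ for some $\sigma\in\Lambda_\alpha$.
    Then $S_\sigma(I)$ is an interval in $U\cap[x-\alpha,x+\alpha]$ of length at least $r_{\min}m(I)\alpha$.
    Consequently, for a large integer $b$, each closed $b$-adic subinterval of $[0,1]$ has one of its $b$ children disjoint from $\partial K$.
    Thus $\partial K$ has upper box dimension less than $1$.

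    Suppose $E$ is a bounded set whose boundary has upper box dimension less than $t<1$.
    Then $E$ differs from $\inte E$ by a null set.
    The left endpoints of the components of $\inte E$ of length at least $\delta$ form a $\delta$-separated subset of $\partial E$, so there are $O(\delta^{-t})$ such components.
    Hence the $s$-th powers of the lengths of all the components are summable for $s>t$.
    This applies to $K\setminus J$ and $K\setminus K_\omega$, so (ii) follows by using (i) on each component.
    It also applies to $[0,1]\setminus K$.
    Therefore the sum $g(s)$ of the $s$-th powers of the lengths of the gaps of $K$ tends to $1-m(K)$ as $s\uparrow1$.

    To prove (i) we may take $J$ open.
    Choose $\sigma\in\Lambda_{m(J)/4}$ such that $K_\sigma$ contains the midpoint of $J$, and put $\rho=|r_\sigma|/m(J)\in[r_{\min}/4,1/4]$.
    The components of $J\setminus K_\sigma$ are two intervals of total length $(1-\rho)m(J)$, together with the gaps of $K_\sigma$.
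    The $s$-th powers of their lengths sum to at most
    \begin{equation*}
        \bigl(2^{1-s}(1-\rho)^s+\rho^sg(s)\bigr)m(J)^s.
    \end{equation*}
    As $s\uparrow1$, the first factor tends to $1-\rho\, m(K)$ uniformly in $\rho$.
    So for $s$ near $1$ it is at most some $\theta<1$ independent of $J$.

    Each component is again an open interval in $K$, and we repeat the construction in all of them.
    After $n$ rounds, the $s$-th powers of the lengths of the remaining intervals sum to at most $\theta^nm(J)^s$.
    The chosen pieces therefore cover almost all of $J$, and $\sum|r_\sigma|^s\leq m(J)^s/(1-\theta)$.
\end{proof}

\section{Equivariant functions}

In this section $L$ is either $\C$ or a finite extension of some $\Q_p$, with its absolute value $|\cdot|$.
We consider invertible affine maps $T_i(z)=a_iz+b_i$ of $L$, one for each $i\in\Sigma$, and define $T_\sigma$ and $a_\sigma$ in the same way as $S_\sigma$ and $r_\sigma$.

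\begin{definition}
    A Borel function $\phi:U\to L$ is \textbf{equivariant} if $\phi\circ S_i=a_i\phi+b_i$ almost everywhere on $U$, for every $i$.
    When $L=\C$, a distribution on $U$ is called equivariant if it satisfies the same identities.
\end{definition}

In the absence of the WSC, equivariance can hold only for the obvious reason.

\begin{proposition}\label{p:rigid}
    Suppose the WSC fails and the $T_i$ have no common fixed point.
    If there is an equivariant function or distribution, then $L=\C$ and there is an invertible affine map $A$ of $\C$ with $T_i=A\circ S_i\circ A^{-1}$ for all $i$.
\end{proposition}

\begin{proof}
    Let $\phi$ be equivariant.
    First, $\phi$ is not constant on any open interval $J\subseteq U$.
    Otherwise, taking $S_\sigma([0,1])\subseteq J$, we would find that $\phi=T_\sigma^{-1}\circ\phi\circ S_\sigma$ is constant on $U$, and its value would be fixed by every $T_i$.

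    By Theorem~\ref{t:zerner} there are maps $f_n=S_{\sigma_n}^{-1}\circ S_{\tau_n}\neq\Id$ tending to $\Id$.
    Equivariance gives
    \begin{equation}\label{e:fn}
        \phi\circ f_n=T_{\sigma_n}^{-1}\circ T_{\tau_n}\circ\phi\qquad\text{on }U\cap f_n^{-1}(U),
    \end{equation}
    and likewise for $f_n^{-1}$.
    For large $n$, write $f_n$ as the time-$\epsilon_n$ map of a vector field $X_n(x)=u_nx+v_n$, where $u_n^2+v_n^2=1$ and $0<\epsilon_n\to0$.
    After passing to a subsequence, $X_n$ converges to a non-zero affine field $X$, with flow $g_t$.

    Choose an open interval $J$ with $\overline J\subseteq U$ on which $X$ does not vanish.
    Choose $t_0>0$ so that all these flows keep $J$ inside a fixed compact subset of $U$ for times $|t|\leq t_0$.
    Given $|t|<t_0$, pick integers $j_n$ with $j_n\epsilon_n\to t$, so that $f_n^{j_n}\to g_t$.
    Iterating \eqref{e:fn} shows that, on $J$, $\phi\circ f_n^{j_n}$ lies in the two-dimensional $L$-span of $\phi$ and $1$.

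    The restriction of $\phi\circ g$ to $J$ depends continuously on the affine map $g$.
    For functions this holds in the topology of convergence in measure, by Lusin's theorem, and for distributions it holds in the weak topology.
    A finite-dimensional subspace of a Hausdorff topological vector space over $L$ is closed and carries its usual topology \cite[Ch. I, \S2]{Bo}.
    Hence there are continuous $a,b:(-t_0,t_0)\to L$ with
    \begin{equation}\label{e:flow}
        \phi\circ g_t=a(t)\phi+b(t)\qquad\text{on }J.
    \end{equation}

    Suppose $\phi$ is a function.
    By Fubini's theorem, some $x_0\in J$ satisfies $\phi(g_t(x_0))=a(t)\phi(x_0)+b(t)$ for almost every $t$.
    As $X(x_0)\neq0$, this shows that $\phi$ agrees almost everywhere near $x_0$ with a continuous function.
    That function is not constant, so $L$ is not totally disconnected, and $L=\C$.

    After shrinking $J$ and $t_0$, we may therefore read \eqref{e:flow} as an identity of distributions in every case.
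    Pairing it with two test functions dual to $\phi$ and $1$ shows that $a$ and $b$ are smooth.
    Differentiation at $t=0$ gives $X\phi'=a'(0)\phi+b'(0)$.
    Since $X\neq0$ on $J$, every distributional solution of this linear differential equation is smooth.
    Shrinking $J$ again, we may assume that $\phi'\neq0$ on $J$.

    Take $\sigma$ with $S_\sigma([0,1])\subseteq J$.
    Then $r_\sigma\,\phi'\circ S_\sigma=a_\sigma\phi'$ on $J$.
    Evaluating at the fixed point of $S_\sigma$ gives $a_\sigma=r_\sigma$.
    Thus $\phi'\circ S_\sigma^n=\phi'$ for all $n$, and $\phi'$ is constant on $J$.
    So $\phi$ agrees on $J$ with an invertible affine map $A$.
    For $\tau=\sigma$ and $\tau=\sigma i$, the identity $A\circ S_\tau=T_\tau\circ A$ holds on $J$, and hence on $\C$.
    Therefore $T_i=T_\sigma^{-1}\circ T_{\sigma i}=A\circ S_i\circ A^{-1}$.
\end{proof}

We apply this twice, first to isometries and then to maps that contract on average.

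\begin{corollary}\label{c:isom}
    Suppose the WSC fails, $L=\C$, $|a_i|=1$ for all $i$, and the $T_i$ have no common fixed point.
    Then for each $p\in\C$ there is a tiling $\cP$ of $K$ with $\sum_{\sigma\in\cP}|r_\sigma|T_\sigma(p)\neq p$.
\end{corollary}

\begin{proof}
    We have $|T_\sigma(p)|\leq C(1+\log(1/|r_\sigma|))$, so all sums over tilings below converge absolutely.
    Suppose equality holds for every tiling of $K$.
    For an interval $J\subseteq K$ with a tiling $\cQ$, put
    \begin{equation*}
        H(J)=\sum_{\sigma\in\cQ}m(K_\sigma)T_\sigma(p).
    \end{equation*}
    Adjoining a fixed tiling of $K\setminus J$ to $\cQ$ shows that $H(J)$ does not depend on $\cQ$.
    Hence $H$ is additive, and $|H(J)|\leq Cm(J)^s$ by Lemma~\ref{l:tiling}(i).
    So there is a continuous $h:U\to\C$ with $H([x,y])=h(y)-h(x)$ whenever $[x,y]\subseteq U$.

    Since $i\cQ$ tiles $S_i(J)$, we have $H(S_i(J))=|r_i|(a_iH(J)+b_im(J))$.
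    For either sign of $r_i$ this says that
    \begin{equation*}
        h(S_i(y))-h(S_i(x))=r_i\bigl(a_i(h(y)-h(x))+b_i(y-x)\bigr).
    \end{equation*}
    Thus the distribution $h'$ is equivariant.
    Proposition~\ref{p:rigid} gives $|a_i|=|r_i|<1$, a contradiction.
\end{proof}

For a field embedding $\iota:F\to L$, let $S_i^\iota(z)=\iota(r_i)z+\iota(d_i)$.
The composition $S^\iota_\sigma$ depends only on the map $S_\sigma$.
The $S_i^\iota$ have no common fixed point, because the fixed points of the $S_i$ are elements of $F$ that are not all equal.

\begin{proposition}\label{p:exp}
    Suppose the WSC fails.
    Let $\iota:F\to L$ be an embedding other than the inclusion of $F$ in $\C$.
    If some tiling $\cP$ of $K$ satisfies
    \begin{equation*}
        \sum_{\sigma\in\cP}|r_\sigma|\log|\iota(r_\sigma)|<0,
    \end{equation*}
    then $\cS$ has fast growth.
\end{proposition}

\begin{proof}
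    Take $T_i=S_i^\iota$.
    We first check that there is no equivariant function.
    If there were, Proposition~\ref{p:rigid} would give $L=\C$ and $T_i=A\circ S_i\circ A^{-1}$.
    Then $A(x)=\iota(x)$ for every point $x=S_\tau(x_\omega)$, where $x_\omega$ is the fixed point of $S_\omega$ and $\omega$ is non-empty.
    Each of $0$ and $1$ is the image of $0$ or $1$ under some $S_i$, so both are of this form.
    Thus $A=\Id$ and $\iota$ is the inclusion, contrary to hypothesis.

    Almost every $x\in K$ determines a unique sequence $\tau_1,\tau_2,\ldots\in\cP$ with $x\in K_{\tau_1\cdots\tau_n}$ for all $n$.
    Write $x|n=\tau_1\cdots\tau_n$.
    Under normalized Lebesgue measure on $K$, the $\tau_n$ are independent with law $(|r_\sigma|)_{\sigma\in\cP}$.
    Both $\bigl|\log|a_\sigma|\bigr|$ and $\log^+|T_\sigma(0)|$ are $O(|\sigma|)$, so they are integrable for this law.
    By the strong law of large numbers, $a_{x|n}\to0$ exponentially fast and $\log^+|T_{\tau_n}(0)|=o(n)$ almost everywhere.
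    Since $T_{x|(n+1)}(0)-T_{x|n}(0)=a_{x|n}T_{\tau_{n+1}}(0)$, there is a Borel function $\phi$ such that, for almost every $x$,
    \begin{equation}\label{e:conv}
        a_{x|n}\to0\qquad\text{and}\qquad T_{x|n}(0)\to\phi(x).
    \end{equation}

    The function $\phi$ is not equivariant.
    So for some $i$ and $\delta>0$, the function $\psi=T_i\circ\phi\circ S_i^{-1}$ satisfies $|\phi-\psi|>3\delta$ on a set $E_0\subseteq K_i$ of positive measure.
    By the theorems of Lusin and Egorov, there is a compact $E_1\subseteq K$ with $m(K\setminus E_1)<m(E_0)/3$ on which $\phi$ is continuous and \eqref{e:conv} holds uniformly.
    Similarly, there is $E_2\subseteq E_0\cap E_1$ with $m(E_2)>m(E_0)/2$ such that $\psi$ is bounded on $E_2$ and \eqref{e:conv} holds uniformly on $S_i^{-1}(E_2)$.
    By uniform continuity of $\phi$ on $E_1$, there is $\eta>0$ with
    \begin{equation}\label{e:apart}
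        |\phi(x)-\psi(y)|>2\delta\qquad\text{if }x\in E_1,\ y\in E_2,\ |x-y|<\eta.
    \end{equation}

    Let $B\subseteq L$ be a ball containing the $\delta$-neighbourhoods of $\phi(E_1)$ and $\psi(E_2)$.
    Put
    \begin{equation*}
        W_1=\{x|n:x\in E_1\},\qquad W_2=\{i\,(S_i^{-1}(y)|n):y\in E_2\}.
    \end{equation*}
    The tiling $\cP$ is not trivial.
    Hence for large $n$, every $\omega\in W_1\cup W_2$ has $|r_\omega|<\eta/2$, and $T_\omega(B)$ lies within $\delta$ of the corresponding point $\phi(x)$ or $\psi(y)$.
    Fix such an $n$.

    The boxes $S_\omega(U)\times T_\omega(B)$ then lie in $U\times B$, and they are pairwise disjoint.
    Indeed, for two words in the same $W_j$, the first factors are open sets with null intersection.
    For a word in $W_1$ and a word in $W_2$, either the first factors are disjoint, or \eqref{e:apart} applies and the second factors are disjoint.
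    In particular $W_1\cap W_2=\emptyset$, and
    \begin{equation*}
        \sum_{\omega\in W_1\cup W_2}|r_\omega|\geq\frac{m(E_1)+m(E_2)}{m(K)}>1.
    \end{equation*}

    Choose a finite $W\subseteq W_1\cup W_2$ for which the sum still exceeds $1$.
    Two concatenations that begin with different elements of $W$ give product maps $S_\sigma\times T_\sigma$ that send $U\times B$ into disjoint boxes.
    As $T_\sigma$ is determined by $S_\sigma$, the two maps $S_\sigma$ differ.
    Now apply Lemma~\ref{l:count}(ii).
\end{proof}

\section{Equivalence of slow growth and the generalized finite type condition}

We first prove the logarithmic lower bounds.
One argument handles both of their sources: incommensurate contraction factors, and conjugates on the unit circle.

Let $\nu\geq0$.
Suppose we are given embeddings $\iota_1,\ldots,\iota_\nu:F\to\C$ and a non-empty word $\omega$ such that, with $\zeta_j=\iota_j(r_\omega)$,
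\begin{equation}\label{e:neutral}
    |\iota_j(r_i)|=1\text{ for all }i,j,\quad\text{and}\quad 1,\zeta_1,\overline{\zeta_1},\ldots,\zeta_\nu,\overline{\zeta_\nu}\text{ are distinct}.
\end{equation}
This can always be arranged with $\nu=0$.

Fix a tiling $\cP_0$ of $K$ containing $\omega$.
The linear coefficient of the affine map $\sum_{\sigma\in\cP_0}|r_\sigma|S_\sigma^{\iota_j}$ is an average of numbers of modulus one, not all equal to $1$.
It therefore differs from $1$, and the map has a fixed point $p_j$.
In the Euclidean space $V=\R^q\times\C^\nu$, define
\begin{equation*}
    v(\sigma)=\bigl(\ell(\sigma),\,S^{\iota_1}_\sigma(p_1)-p_1,\ldots,S^{\iota_\nu}_\sigma(p_\nu)-p_\nu\bigr).
\end{equation*}
This vector depends only on the map $S_\sigma$.
Let $O_\sigma$ be the orthogonal map of $V$ that fixes $V_0=\R^q\times\{0\}$ pointwise and multiplies the $j$-th complex coordinate by $\iota_j(r_\sigma)$.
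Then
\begin{equation}\label{e:cocycle}
    v(\sigma\tau)=v(\sigma)+O_\sigma v(\tau),\qquad\text{and so}\qquad|v(\sigma)|\leq C\log(1/|r_\sigma|).
\end{equation}
We regard $\chi$ as a functional on $V$ through the first factor.
The \textbf{drift} of a tiling $\cP$ of $K$ is
\begin{equation*}
    D(\cP)=\sum_{\sigma\in\cP}|r_\sigma|v(\sigma).
\end{equation*}
Let $\cC$ be the convex hull of all the drifts.
It contains $0$, the drift of the trivial tiling.
Also $\chi\geq0$ on $\cC$, so $\chi>0$ on its interior.

\begin{lemma}\label{l:cone}
    If the WSC fails, then the interior of $\cC$ meets $V_0$.
\end{lemma}

\begin{proof}
    By the choice of the $p_j$ we have $D(\cP_0)\in V_0$.
    Thus \eqref{e:cocycle} gives $D(\cP_0^n)=nD(\cP_0)$.

    Suppose the lemma is false.
    If $\cC$ has empty interior, some non-zero linear functional $\Xi$ vanishes on $\cC$.
    Otherwise, by separation, some non-zero $\Xi$ is non-negative on $\cC$ and vanishes on $V_0$.
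    In both cases $\Xi(D(\cP_0))=0$.
    Write $\Xi(u,z)=\xi(u)+\operatorname{Re}\sum_j\eta_jz_j$.

    Let $\cQ$ be any tiling of $K$, with drift $(u,z)$.
    In $\cP_0^n$, replace the word $\omega^n$ by the words $\omega^n\cQ$.
    The result is a tiling with drift $nD(\cP_0)+|r_\omega|^nO_\omega^nD(\cQ)$.
    Therefore
    \begin{equation*}
        y_n:=\xi(u)+\operatorname{Re}\sum_j\eta_jz_j\zeta_j^n\geq0\qquad\text{for all }n.
    \end{equation*}
    The Ces\`aro mean of $(y_n)$ is $\xi(u)$.
    This is zero, because $y_n\equiv0$ in the first case and $\xi=0$ in the second.
    As $(y_n)$ is bounded and non-negative, $(y_n^2)$ also has mean zero.
    By \eqref{e:neutral}, that mean equals $\frac12\sum_j|\eta_jz_j|^2$.
    Hence $\xi(u)=0$ and $\eta_jz_j=0$ for every $j$ and every tiling $\cQ$.

    Corollary~\ref{c:isom}, applied to the maps $S_i^{\iota_j}$ and the point $p_j$, gives a tiling with $z_j\neq0$.
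    So $\eta_j=0$ for each $j$, and hence $\xi\neq0$.
    The vectors $\ell(i)$ span $\R^q$, so the translations $T_i(w)=w+\xi(\ell(i))$ of $\C$ have no common fixed point.
    The same corollary, with $p=0$, gives a tiling with $\xi(u)\neq0$.
    This is a contradiction.
\end{proof}

\begin{proposition}\label{p:lower}
    If the WSC fails and \eqref{e:neutral} holds, then $M(\alpha)\gtrsim|\log\alpha|^{q-1+2\nu}$.
\end{proposition}

\begin{proof}
    By Lemma~\ref{l:cone}, there are $e\in V_0$, $\delta\in(0,1)$ and finitely many tilings $\cP_1,\ldots,\cP_h$ of $K$ such that the convex hull of their drifts contains the closed ball $B(e,2\delta)$.
    Note that $\chi(e)>0$.

    \begin{claim}
        There is $R>0$ such that, for all $y\in B(e,\delta)$ and $n\geq0$, some tiling $\cQ_n$ of $K$ satisfies
        \begin{equation*}
            \sum\bigl\{|r_\sigma|:\sigma\in\cQ_n,\ |v(\sigma)-ny|\leq R\bigr\}\geq\tfrac12.
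        \end{equation*}
    \end{claim}

    \textsc{Proof (of Claim).}
    Let $\cQ_0$ be trivial.
    Given $\cQ_n$ and $\sigma\in\cQ_n$, put $Z=v(\sigma)-ny$.
    Since $O_\sigma$ fixes $e$, the convex hull of the vectors $O_\sigma D(\cP_j)$ contains $B(e,2\delta)\supseteq B(y,\delta)$.
    Hence we can choose $j=j(\sigma)$ with
    \begin{equation}\label{e:steer}
        \langle O_\sigma D(\cP_j)-y,\,Z\rangle\leq-\delta|Z|.
    \end{equation}
    Set $\cQ_{n+1}=\bigcup_{\sigma\in\cQ_n}\sigma\cP_{j(\sigma)}$, which is again a tiling of $K$.

    For $\tau\in\cP_j$ we have $v(\sigma\tau)-(n+1)y=Z+Y_\tau$, where $Y_\tau=O_\sigma v(\tau)-y$.
    By \eqref{e:cocycle} and the summability in the definition of a tiling, there are $\eta_0\in(0,1)$ and $C>0$, independent of $\sigma$, $j$ and $y$, with
    \begin{equation*}
        \sum_{\tau\in\cP_j}|r_\tau|\,|Y_\tau|^2\exp(\eta_0|Y_\tau|)\leq C.
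    \end{equation*}

    Let $\eta=\min(\eta_0,\delta/C)$ and $\Psi(Z)=\cosh(\eta|Z|)$.
    This function is smooth, its Hessian has norm at most $\eta^2\Psi$, and $\Psi(Z+Y)\leq\exp(\eta|Y|)\Psi(Z)$.
    Taylor's theorem, \eqref{e:steer} and the inequality $\sinh t\geq\cosh t-1$ for $t\geq0$ give
    \begin{align*}
        \sum_{\tau\in\cP_j}|r_\tau|\Psi(Z+Y_\tau)&\leq\Psi(Z)-\eta\delta\sinh(\eta|Z|)+\tfrac12C\eta^2\Psi(Z)\\
        &\leq(1-\tfrac12\eta\delta)\Psi(Z)+\eta\delta.
    \end{align*}
    By induction, $\sum_{\sigma\in\cQ_n}|r_\sigma|\Psi(v(\sigma)-ny)\leq2$ for all $n$.
    The claim follows from Markov's inequality, with $R$ defined by $\cosh(\eta R)=4$.

    Now fix $\alpha$, and let $n$ be the least integer with $n\chi(e)>|\log\alpha|+\|\chi\|R$.
    The disc $\{y\in B(e,\delta):\chi(y)=\chi(e)\}$ has dimension $q-1+2\nu$.
    It therefore contains $\gtrsim n^{q-1+2\nu}$ points at mutual distance at least $3R/n$.

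    For each such $y$, the words counted in the claim have $|\chi(v(\sigma))-n\chi(e)|\leq\|\chi\|R$.
    Thus they satisfy $c\alpha\leq|r_\sigma|<\alpha$, with $c>0$ independent of $\alpha$ and $y$.
    So there are at least $1/(2\alpha)$ of them, and they define distinct maps because they lie in one tiling.
    Different points $y$ give different values of $v(\sigma)$, and hence different maps.
    The proposition follows from Lemma~\ref{l:count}(i).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
    Suppose $K$ has non-empty interior and convex hull $[0,1]$, and that $\cS$ fails the weak separation condition.
    Then at least one of the following holds.
    \begin{enumerate}
        \item[(a)] $M(\alpha)\gtrsim\alpha^{-\epsilon}$ for some $\epsilon>0$.
        \item[(b)] $q=1$, the generator $\beta>1$ of $\Gamma$ is a Salem number, $F=\Q(\beta)$, and
        \begin{equation*}
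            M(\alpha)\asymp N(\alpha)\asymp|\log\alpha|^{\deg\beta-2}.
        \end{equation*}
        \item[(c)] $q\geq2$, there is a word $\omega$ such that $\beta=1/|r_\omega|$ is a Pisot number with $F=\Q(\beta)$, and
        \begin{equation*}
            M(\alpha)\gtrsim|\log\alpha|^{q-1}.
        \end{equation*}
    \end{enumerate}
    In every case $M(\alpha)\gtrsim|\log\alpha|$.
\end{theorem}

\begin{proof}
    Assume (a) fails.
    By Proposition~\ref{p:exp},
    \begin{equation}\label{e:nonneg}
        \sum_{\sigma\in\cP}|r_\sigma|\log|\iota(r_\sigma)|\geq0
    \end{equation}
    for every tiling $\cP$ of $K$ and every complex or $p$-adic embedding $\iota$ of $F$ other than the inclusion.

    We first show that $F$ is a number field.
    If not, write $F=\Q(t,\theta)$, where $t=(t_1,\ldots,t_n)$ is a transcendence basis, $n\geq1$, and $\theta$ is algebraic over $\Q(t)$.
    Choose an algebraically independent $t'\neq t$ close to $t$.
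    Replace $t$ by $t'$ in the minimal polynomial of $\theta$; the new polynomial has a root $\theta'$ close to $\theta$.
    Then $(t,\theta)\mapsto(t',\theta')$ defines an embedding $\iota:F\to\C$ other than the inclusion.
    Each $r_i$ is a polynomial in $\theta$ with coefficients in $\Q(t)$, so $|\iota(r_i)|<1$ for all $i$ once $t'$ is close enough to $t$.
    Any non-trivial tiling then violates \eqref{e:nonneg}.

    Next use Lemma~\ref{l:cone} with $\nu=0$.
    The set $\cC\subseteq\R^q$ has non-empty interior and lies in the closed cone spanned by $\ell(1),\ldots,\ell(k)$.
    Non-negative rational combinations of these vectors are dense in that cone.
    Hence there is a word $\omega$ such that a positive multiple of $\ell(\omega)$ is interior to $\cC$.
    As $\chi>0$ there, $\beta=1/|r_\omega|$ is an element of $F$ greater than $1$.

    For each $\iota$ as above, there is a linear functional $\chi_\iota$ on $\R^q$ with $\chi_\iota(\ell(\sigma))=\log|\iota(r_\sigma)|$.
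    By \eqref{e:nonneg} it is non-negative on $\cC$.
    So it is either zero or positive at $\ell(\omega)$.
    In other words,
    \begin{equation}\label{e:alt}
        |\iota(\gamma)|=1\text{ for all }\gamma\in\Gamma,\qquad\text{or}\qquad|\iota(\beta)|<1.
    \end{equation}
    In particular $|\iota(\beta)|\leq1$.
    For the $p$-adic embeddings, this says that $\beta$ is an algebraic integer.
    For the complex ones, it says that $\beta$ is a Pisot or Salem number and that only the inclusion fixes $\beta$.
    Hence $F=\Q(\beta)$.

    Suppose $\beta$ is a Salem number.
    Then the first alternative in \eqref{e:alt} holds for all $p$-adic embeddings and all non-real complex ones.
    So $\Gamma$ consists of units, and Dirichlet's logarithmic map sends it injectively to a discrete subgroup of a line.
    Thus $q=1$.
    Consequently, if $q\geq2$, then $\beta$ is Pisot, and (c) follows from Proposition~\ref{p:lower} with $\nu=0$.

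    Finally, let $q=1$.
    Then $\beta$ is a positive power of the generator $\beta_0>1$ of $\Gamma$, so \eqref{e:alt} also holds for $\beta_0$.
    As before, $\beta_0$ is Pisot or Salem and $F=\Q(\beta_0)$.
    Each $1/|r_i|$ is a positive power of $\beta_0$, so Lemma~\ref{l:upper} applies.
    If $\beta_0$ were Pisot, $N$ would be bounded, contrary to hypothesis.
    So $\beta_0$ is Salem and $N(\alpha)\lesssim|\log\alpha|^{2\nu}$, where $2\nu=\deg\beta_0-2$.

    Take one embedding $\iota_j$ from each non-real conjugate pair.
    Since $r_\omega$ generates $F$, its images under different embeddings are distinct, and none equals $1$.
    Thus \eqref{e:neutral} holds, and Proposition~\ref{p:lower} gives $M(\alpha)\gtrsim|\log\alpha|^{2\nu}$.
    As $M\leq N$, this proves (b).
\end{proof}

Together with Theorem~\ref{t:hhr}, this gives the announced characterization.

\begin{corollary}\label{c:equiv}
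    For an IFS with $K=[0,1]$, the following conditions are equivalent:
    \begin{enumerate}
        \item $\liminf_{\alpha\to0}M(\alpha)/|\log\alpha|=0$;
        \item $\liminf_{\alpha\to0}M(\alpha)/|\log\alpha|^{\kappa}=0$, where $\kappa=2$ if $q=1$ and $\kappa=q-1$ if $q\geq2$;
        \item the weak separation condition;
        \item the convex generalized finite type condition.
    \end{enumerate}
    For every $q\geq1$ there is an IFS of rank $q$ with $K=[0,1]$ and $M(\alpha)\asymp N(\alpha)\asymp|\log\alpha|^\kappa$, so the rates are optimal.
\end{corollary}

\begin{proof}
    Condition (3) implies (1) because $M\leq N$, and (1) implies (2) because $\kappa\geq1$.
    Theorem~\ref{t:main} shows that (2) implies (3), since Salem numbers have degree at least $4$.
    The equivalence of (3) and (4) is Theorem~\ref{t:hhr}.
    For the last statement, combine Example~\ref{ex:sharp} with the lower bounds in Theorem~\ref{t:main}.
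\end{proof}

\begin{corollary}\label{c:awsc}
    Suppose $K=[0,1]$ and $\cS$ satisfies the asymptotically weak separation condition, or merely $\liminf_{\alpha\to0}\log M(\alpha)/|\log\alpha|=0$.
    \begin{enumerate}
        \item If some $r_i$ or $d_i$ is transcendental, then $\cS$ satisfies the \GFTCco{}.
        \item If $q=1$, then $\cS$ satisfies the \FTCco{}, unless the generator $\beta>1$ of $\Gamma$ is a Salem number and every $d_i$ lies in $\Q(\beta)$.
    \end{enumerate}
\end{corollary}

\begin{proof}
    The growth hypothesis excludes case (a) of Theorem~\ref{t:main}, and the arithmetic hypotheses exclude (b) and (c).
    So the WSC holds, and Theorem~\ref{t:hhr} applies.
\end{proof}

Conversely, by Lemma~\ref{l:upper}, every IFS of the exceptional form in (2) satisfies the AWSC.
Our last example shows that in the plane even a bounded average overlap does not imply the WSC.

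\begin{example}\label{ex:plane}
    Consider the similarities
    \begin{equation*}
        (x,y)\mapsto\Bigl(\frac{2x+a}5,\frac{2y}5\Bigr),\qquad(x,y)\mapsto\Bigl(\frac{x+a'}{20},\frac{y+b}{20}\Bigr),
    \end{equation*}
    with integers $0\leq a\leq3$, $0\leq a'\leq19$ and $8\leq b\leq19$.
    Their self-similar set is $[0,1]^2$ and $\alpha^2\#\cT_\alpha$ is bounded, but the WSC fails.
\end{example}

\begin{proof}
    The images of the square lie in the square and cover it.
    The second coordinates form an IFS of $13$ maps whose images tile $[0,1]$.
    Fix a word $\tau$ in this vertical IFS.
    A planar composition lying over $\tau$ is determined by its horizontal translation $r_\tau t$, where $0\leq t\leq1/r_\tau-1$.
    Appending a map changes $t$ to $(5t+a)/2$ or to $20t+a'$.

    Give the vertical letters the weights $2$ and $1/4$ in these two cases, and extend this to a multiplicative weight $\pi$ on words.
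    Let $\Pi(\tau)$ be the largest weight of a suffix of $\tau$, the empty suffix included.
    By induction $\Pi(\tau)t\in\Z$, so at most $\Pi(\tau)/r_\tau$ maps lie over $\tau$.
    Summing over vertical words,
    \begin{equation*}
        \alpha^2\#\cT_\alpha\lesssim\sum_{\tau\in\Lambda_\alpha}r_\tau\Pi(\tau)\leq\sum_\omega r_\omega\pi(\omega)\sum_{\sigma:\,\sigma\omega\in\Lambda_\alpha}r_\sigma.
    \end{equation*}
    In the inner sum, $r_\sigma$ varies by a factor of at most $20<(5/2)^4$.
    A chain of prefixes therefore contains at most four such words, and the inner sum is at most $4$.
    Since $\sum_\omega r_\omega\pi(\omega)=\sum_n(4/5+3/20)^n<\infty$, the left side is bounded.

    On the other hand, $5/2$ is not a root of any non-zero integer polynomial with coefficients in $[-3,3]$.
    Hence the $4^n$ compositions of $n$ maps of the first kind are distinct.
    Their images are squares of side $(2/5)^n$ along the bottom edge, so some point lies in at least $(8/5)^n$ of them.
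\end{proof}

\begin{remark}
    Two questions about Theorem~\ref{t:main} are left open.
    By Lemma~\ref{l:upper}, the lower bound in (c) is the exact order of growth when each $1/|r_i|$ is a Pisot number generating $F$.
    We do not know whether it is the exact order whenever (a) fails.
    We also do not know whether non-empty interior can be weakened to positive Lebesgue measure.
\end{remark}

\end{document}
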